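\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\la{\lambda}
\def\La{\Lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\om{\omega}
\def\Y{{\mathbb Y}}
\def\R{{\mathbb R}}
\def\T{{\cal T}}
\def\m{{\cal M}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{One-column diagrams and Thoma's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilities that a random standard tableau of shape~$\la$ begins with a column of given length are, up to explicit factors, the coefficients in a factorial basis of the polynomial with roots $\la_i-i$. From this fact of linear algebra we get a short proof that every ergodic central measure on Young tableaux with finitely many infinite rows and columns is a Thoma measure. One further estimate gives Thoma's theorem without restrictions.

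{\bf Key words:} Young graph, central measures, Thoma theorem, Aitken's determinant.
\end{abstract}

\section{Introduction}

In~\cite{VT}, Vershik and Tsilevich gave a combinatorial proof of Thoma's theorem~\cite{Thoma} in the {\it finite case}, that of central measures on tableaux contained in the union of $k$~rows and $\ell$~columns. They lift the measure to a covering of the Young graph built from the RSK algorithm, treat distinct and equal frequencies separately, and then adapt the argument from rows to columns.

Several other routes are known. The analytic one~\cite{ASW,Edrei,Thoma} removes the poles and zeros of a generating function one by one, checking that positivity survives each removal. This suffices in the finite case; in general it is completed by Nevanlinna theory or by the argument of Matveev~\cite{Matveev}. Other proofs use the asymptotics of characters or of shifted symmetric functions~\cite{VK81,KOO}, spherical representations~\cite{Ok}, or stochastic monotonicity together with a law of large numbers~\cite{BG}. There are also elementary treatments of zero frequencies~\cite{Petrov} and of finitely many distinct frequencies~\cite{V22}.

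The proof given here contains a single calculation. For any finite diagram~$\la$, a suitable generating function of the numbers of paths from the one-column diagrams to~$\la$ is {\it exactly} Thoma's product, with the normalized Frobenius coordinates of~$\la$ as parameters. The reason is that a determinant with two equal rows vanishes. An ergodic measure is determined by its values on one-column diagrams, so it remains to let $\la$ grow. No induction or division into cases is needed. We use neither characters, nor the RSK algorithm, nor the hook formula, nor the Littlewood--Richardson rule.

The closest earlier proof is Wassermann's version~\cite{Was} of the argument of Vershik and Kerov~\cite{VK81} (see~\cite{KOV,IO} for accounts), and we keep its plan: the ergodic method of~\cite{V74} is applied only to a set of multiplicative generators. There the generators are the cycles, so one needs Frobenius's character formula and must extract the leading term of a residue. With columns in place of cycles, both steps disappear. The separate statements we use are known. Multiplicativity is due to Thoma and, in the form below, to Kerov and Vershik (see~\cite{BO}; a proof without the Littlewood--Richardson rule is also given in~\cite{Matveev}). The identity of Lemma~\ref{l:roots} follows from the theory of shifted Schur functions of Okounkov and Olshanski~\cite[\S\S8,~12]{OO}; see~\cite{ORV} for its form in Frobenius coordinates, and~\cite{BO12} for the use of a similar identity on the Gelfand--Tsetlin graph. What we add is the observation that this one identity, which can be proved directly in a few lines, replaces all the asymptotic analysis.

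Section~\ref{sec:central} fixes the notation and proves two general properties of ergodic measures. Section~\ref{sec:col} contains the calculation. The theorem of~\cite{VT} is deduced in Section~\ref{sec:finite}, and Section~\ref{sec:gen} removes the restriction on rows and columns.

We take for granted the reverse martingale theorem and some textbook facts on symmetric functions, in particular Pieri's rule~\eqref{pieri} and Aitken's formula~\eqref{aitken}.

\section{Central measures}\label{sec:central}

An infinite standard tableau is a path $\emptyset=\la^{(0)}\nearrow\la^{(1)}\nearrow\ldots$ in the Young graph~$\Y$; let $\T$ be the space of such paths. We write $\dim(\mu,\la)$ for the number of paths from~$\mu$ to~$\la$, and $\dim\la=\dim(\emptyset,\la)$. The column of $j$~cells is denoted by~$1^j$.

A finite measure on~$\T$ is {\it central} if the mass of the set of paths with a given initial segment depends only on the endpoint~$\la$ of this segment. Denote this mass by~$\phi(\la)$. In this way finite central measures correspond bijectively to the nonnegative {\it harmonic} functions, those satisfying $\phi(\mu)=\sum_{\la:\,\mu\nearrow\la}\phi(\la)$. Iterating this relation gives
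\begin{equation}\label{harm}
\phi(\mu)=\sum_{|\la|=n}\dim(\mu,\la)\,\phi(\la),\qquad n\ge|\mu|.
\end{equation}
A central probability measure is {\it ergodic} if every tail event has probability $0$ or~$1$. In the next two lemmas, $M$ is an ergodic central measure and $\phi$ is its harmonic function.

\begin{lemma}[ergodic method]\label{l:erg}
For $M$-almost every path,
\begin{equation}\label{erg}
\lim_{n\to\infty}\frac{\dim(\mu,\la^{(n)})}{\dim\la^{(n)}}=\phi(\mu)\quad\text{for all }\mu\in\Y.
\end{equation}
\end{lemma}

\begin{proof}
Fix a segment leading from~$\emptyset$ to~$\mu$. For $n\ge|\mu|$, the ratio is the conditional probability of beginning with this segment, given $\la^{(n)},\la^{(n+1)},\ldots$. By the reverse martingale theorem and ergodicity, it converges almost surely to the unconditional probability~$\phi(\mu)$.
\end{proof}

Let $\La$ be the algebra of symmetric functions over~$\R$. The Schur functions~$s_\la$ form a basis of~$\La$, the functions $e_j=s_{1^j}$, $j\ge1$, generate it freely, and Pieri's rule says that
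\begin{equation}\label{pieri}
e_js_\mu=\sum_\la s_\la,
\end{equation}
where $\la$ runs over the diagrams obtained from~$\mu$ by adding $j$~cells, no two in the same row~\cite[Ch.~I, (2.4), (3.3), (5.17)]{Mac}. We regard $\phi$ as a linear functional on~$\La$ by setting $\phi(s_\la)=\phi(\la)$.

\begin{lemma}[multiplicativity]\label{l:mult}
The functional $\phi\colon\La\to\R$ is an algebra homomorphism.
\end{lemma}

\begin{proof}
By~\eqref{pieri} with $j=1$, harmonicity means that $\phi(e_1f)=\phi(f)$ for all $f\in\La$. Hence, for fixed~$j$, the function $\psi(\mu)=\phi(e_js_\mu)$ is harmonic too. Comparing~\eqref{pieri} with~\eqref{harm} for $n=|\mu|+j$, we get $0\le\psi\le\phi$. So $\psi$ defines a central measure $M'\le M$ of total mass~$\phi(e_j)$. By~\eqref{harm} for~$\psi$, Lemma~\ref{l:erg}, and bounded convergence,
$$
\phi(e_js_\mu)=\int_\T\frac{\dim(\mu,\la^{(n)})}{\dim\la^{(n)}}\,dM'\;\longrightarrow\;\phi(e_j)\,\phi(s_\mu)\qquad(n\to\infty).
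$$
Thus $\phi(e_jf)=\phi(e_j)\phi(f)$ for all~$f$. This suffices, since $\phi(1)=1$ and the~$e_j$ generate~$\La$.
\end{proof}

\begin{definition}\label{def:Thoma}
{\rm Let $\Omega$ be the set of triples $\om=(\al,\be,\ga)$ with $\al_1\ge\al_2\ge\ldots\ge0$, $\be_1\ge\be_2\ge\ldots\ge0$, and $\ga=1-\sum_i(\al_i+\be_i)\ge0$. For $\om\in\Omega$, define a homomorphism $f\mapsto f(\om)$ from~$\La$ to~$\R$ by
$$
\sum_{j\ge0}e_j(\om)(-z)^j=F_\om(z):=e^{-\ga z}\prod_{i\ge1}\frac{1-\al_iz}{1+\be_iz},\qquad|z|<1.
$$
The {\it Thoma measure}~$\m_\om$ is the central measure with harmonic function $\la\mapsto s_\la(\om)$.}
\end{definition}

Thus an $\m_\om$-random path passes through~$\la$ with probability $\dim\la\cdot s_\la(\om)$. Taking logarithms gives the familiar values on power sums: $p_1(\om)=1$ and $p_m(\om)=\sum\al_i^m+(-1)^{m-1}\sum\be_i^m$ for $m\ge2$.

\section{One-column diagrams}\label{sec:col}

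In this section, $\la$ is a fixed diagram with $n\ge1$ cells and $r$~rows. Aitken's formula~\cite[Corollary~7.16.3]{Stanley} states that, for $\mu\subset\la$,
\begin{equation}\label{aitken}
\frac{\dim(\mu,\la)}{(n-|\mu|)!}=\det\left[\frac1{(\la_i-i+s-\mu_s)!}\right]_{i,s=1}^r,
\end{equation}
where $1/m!=0$ for $m<0$.

\begin{lemma}\label{l:roots}
Set $D_j=\dim(1^j,\la)/(n-j)!$ for $0\le j\le r$. Then
\begin{equation}\label{roots}
\sum_{j=0}^r(-1)^jD_j\prod_{s=j+1}^r(u+s)=D_0\prod_{i=1}^r(u+i-\la_i).
\end{equation}
\end{lemma}

\begin{proof}
For $\mu=1^j$, the numbers $s-\mu_s$ are $0,1,\ldots,r$ with $j$ omitted. So $D_j$ is the minor obtained by deleting column~$j$ from the $r\times(r+1)$ matrix
$$
A=\left[\frac1{(\la_i-i+j)!}\right]_{1\le i\le r,\ 0\le j\le r}.
$$
For an integer $u\ge-r$, the left-hand side of~\eqref{roots} equals $(u+r)!\sum_j(-1)^jD_j/(u+j)!$. The last sum is the determinant of the matrix obtained by placing the row $\bigl(1/(u+j)!\bigr)_{j=0}^r$ on top of~$A$. If $u=\la_i-i$, this matrix has two equal rows. Hence both sides of~\eqref{roots} are polynomials of degree~$r$ with leading coefficient~$D_0$ that vanish at the $r$ distinct points~$\la_i-i$.
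\end{proof}

\noindent{\bf Example.}
For $\la=(2,1)$ we have $D_0=\frac13$ and $D_1=D_2=1$, and the lemma reads $\frac13(u+1)(u+2)-(u+2)+1=\frac13(u-1)(u+1)$.
\smallskip

Let $d$ be the number of diagonal cells of~$\la$, and let $\la'_i$ be its column lengths. Set $a_i=\la_i-i$ and $b_i=\la'_i-i+1$ for $i\le d$, and $a_i=b_i=0$ for $i>d$. The hooks of the diagonal cells partition~$\la$, and the $i$th hook has $a_i+b_i$ cells. Therefore
$$
\om(\la):=\bigl((a_i/n)_{i\ge1},\,(b_i/n)_{i\ge1},\,0\bigr)\in\Omega.
$$

\begin{proposition}\label{prop:exact}
For $0<z<1$,
\begin{equation}\label{exact}
\sum_{j\ge0}\frac{\dim(1^j,\la)}{\dim\la}\,(-z)^j\prod_{s=1}^j\frac{n-s+1}{n+sz}=F_{\om(\la)}(z).
\end{equation}
\end{proposition}

\begin{proof}
Divide~\eqref{roots} by $D_0(u+1)\cdots(u+r)$ and put $u=n/z$. The left-hand side becomes that of~\eqref{exact}, whose terms with $j>r$ vanish. The right-hand side becomes
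$$
\prod_{i=1}^r\frac{u+i-\la_i}{u+i}=\prod_{(i,j)\in\la}\frac{u+i-j}{u+i-j+1}=\prod_{i=1}^d\frac{u-a_i}{u+b_i}=F_{\om(\la)}(z),
$$
because the product over cells telescopes both along rows and along diagonal hooks.
\end{proof}

\section{Proof of Thoma's theorem in the finite case}\label{sec:finite}

The following statement contains Theorem~3 of~\cite{VT} and, for $\ell=0$, Theorem~2 of that paper.

\begin{theorem}\label{th:finite}
Let $M$ be an ergodic central measure supported on tableaux with at most $k$~infinite rows and at most $\ell$~infinite columns. Then $M=\m_{(\al,\be,0)}$, where $\al_i=0$ for $i>k$ and $\be_i=0$ for $i>\ell$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:erg}, some such tableau satisfies~\eqref{erg}. Fix it, set $\om_n=\om(\la^{(n)})$, and apply~\eqref{exact} to~$\la^{(n)}$. The $j$th term of the sum is at most~$z^j$ in absolute value and tends to $\phi(e_j)(-z)^j$. Hence
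\begin{equation}\label{limit}
\sum_{j\ge0}\phi(e_j)(-z)^j=\lim_{n\to\infty}F_{\om_n}(z),\qquad0<z<1.
\end{equation}

Row $k+1$ and column $\ell+1$ of~$\la^{(n)}$ have bounded length, and therefore so does the diagonal. Thus the points~$\om_n$ stay in a finite-dimensional simplex, and a subsequence converges to a point $\om=(\al,\be,0)\in\Omega$ with $\al_i=0$ for $i>k$ and $\be_i=0$ for $i>\ell$. The products~$F_{\om_n}$ have a bounded number of factors, so the limit in~\eqref{limit} is~$F_\om(z)$. Comparing coefficients, we find that $\phi(e_j)=e_j(\om)$ for all~$j$. By Lemma~\ref{l:mult}, $\phi(\la)=s_\la(\om)$ for all~$\la$, that is, $M=\m_\om$.
\end{proof}

\section{The general case}\label{sec:gen}

The restriction on rows and columns was used only to evaluate the limit in~\eqref{limit}. A standard continuity estimate (cf.~\cite[Lemma~5.2]{KOO}) makes it unnecessary.

\begin{theorem}\label{th:gen}
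Every ergodic central measure on the Young graph is~$\m_\om$ for some $\om\in\Omega$.
\end{theorem}

\begin{proof}
Take any path satisfying~\eqref{erg}; then~\eqref{limit} holds as before. The set~$\Omega$ is compact under coordinatewise convergence of~$(\al,\be)$, so a subsequence of~$\om_n$ converges in this sense to some $\om\in\Omega$. Fix $z\in(0,1)$. Everywhere on~$\Omega$ we have
$$
\log F_\om(z)=-z+\sum_{i\ge1}\left(\log\frac{1-\al_iz}{1+\be_iz}+(\al_i+\be_i)z\right).
$$
Since $\al_i,\be_i\le1/i$, the $i$th term is $O(i^{-2})$ uniformly on~$\Omega$. So $F_\om(z)$ is continuous in~$\om$, and the limit in~\eqref{limit} is again~$F_\om(z)$. Lemma~\ref{l:mult} gives $M=\m_\om$.
\end{proof}

\noindent{\bf Remarks.}
1. The meromorphic function~$F_\om$ determines~$\om$ through its zeros~$1/\al_i$ and poles~$-1/\be_i$. Hence the whole sequence~$\om_n$ converges to~$\om$. This recovers the result of~\cite{VK81} that $\al_i$ and~$\be_i$ are almost surely the frequencies of the rows and columns.

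2. As in~\cite{VT}, the theorems assert that the list is complete. For the reader's convenience we recall the standard proof that every entry of the list occurs. If $\ga=0$, $\al_{k+1}=0$, and $\be_{\ell+1}=0$, then $s_\la(\om)$ is a sum of monomials in $\al,\be$ over the $(k,\ell)$-semistandard tableaux of shape~$\la$, and it vanishes when $\la_{k+1}>\ell$ (see~\cite{BR}). Such points are dense in~$\Omega$ and the functions $p_m(\om)$ are continuous, so $s_\la(\om)\ge0$ on~$\Omega$. Harmonicity follows from $e_1(\om)=1$. Finally, let $P$ be the distribution of the functionals~$\phi$ of the ergodic components of~$\m_\om$. By Lemma~\ref{l:mult}, for every $f\in\La$,
$$
\int\phi(f)^2\,dP=\int\phi(f^2)\,dP=f(\om)^2=\Bigl(\int\phi(f)\,dP\Bigr)^2.
$$
Hence $P$ is a point mass, and $\m_\om$ is ergodic.

\end{document}
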